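# On defocusing NLS systems that do not scatter on non-trapping exterior domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Large data scattering for the defocusing nonlinear Schrödinger equation is known outside star-shaped obstacles and some of their generalizations, and it is natural to expect it outside every non-trapping obstacle. We show that this expectation is false for defocusing systems. In every dimension $d\ge2$ and for every odd power, we construct a smooth non-trapping obstacle and a homogeneous, gauge invariant, defocusing system with an exponentially localized standing wave. The obstacle is almost star-shaped in the sense of Ivrii, and the nonlinearity is as close as we wish to that of uncoupled copies of the pure power equation. In particular this obstacle has no Morawetz multiplier.

## 1. Introduction and Background

Let $V\subset\mathbb R^d$, $d\ge2$, be a compact obstacle with smooth boundary. Let $\Omega=\mathbb R^d\setminus V$, and let $\mathbf n$ be the unit normal pointing into $\Omega$. We study
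$$
i\partial_tu+\Delta u=\nabla G(u)\ \text{ in }\Omega,\qquad u|_{\mathbb R\times\partial\Omega}=0,\tag{1.1}
$$
where $u$ takes values in $\mathbb C^N=\mathbb R^{2N}$. We call $G$ a *defocusing potential of degree $p+1$* if it is smooth and positive on $\mathbb C^N\setminus\{0\}$ and
$$G(\zeta Z)=|\zeta|^{p+1}G(Z)\qquad(\zeta\in\mathbb C).$$
For odd $p$, the model is
$$G_0(Z)=\frac1{p+1}\sum_j|Z_j|^{p+1},$$
for which (1.1) consists of $N$ copies of the equation $i\partial_tu+\Delta u=|u|^{p-1}u$. For every defocusing potential, (1.1) has the scaling of the scalar equation and conserves
$$M(u)=\int_\Omega|u|^2,\qquad E(u)=\int_\Omega\tfrac12|\nabla u|^2+G(u).$$
The local conservation laws of mass and momentum are also unchanged, with $(p+1)G(u)$ in place of $|u|^{p+1}$. Hence so are the Morawetz and interaction Morawetz identities. A solution *scatters* if it approaches a solution of the linear Dirichlet problem as $t\to\pm\infty$.

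For the linear equation the relevant geometric hypothesis is non-trapping. It gives local energy decay [MRS], local smoothing [BGT] and global Strichartz estimates [BSS]. The large data scattering theorems assume more. In dimension three, Planchon and Vega [PV1] and Ivanovici and Planchon [IP] treated star-shaped obstacles, and Killip, Visan and Zhang [KVZ] treated the energy-critical equation outside strictly convex ones. In the plane, Planchon and Vega [PV2] treated star-shaped obstacles for $p\ge5$. Abou Shakra [AS] proved global existence outside all non-trapping planar obstacles for $p>4$, and scattering when, for some $0<\sigma\le1$,
$$
(x',\sigma x_d)\cdot\mathbf n>0\quad\text{on }\partial V,\qquad x=(x',x_d).\tag{1.2}
$$
This is the case $\phi=|x'|^2+\sigma x_d^2$ of the following notion, which is a slightly strengthened form of a definition of Ivrii [Iv].

**Definition 1.1.** $V$ is *almost star-shaped* if there is $\phi\in C^\infty(\overline\Omega)$, tending to $+\infty$ at infinity and without critical points, such that $\partial_{\mathbf n}\phi>0$ on $\partial\Omega$ and the Hessian of $\phi$ is positive definite on the tangent spaces of its level sets.

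Such an obstacle is non-trapping. Indeed, on a bounded part of $\overline\Omega$ the function $e^{C\phi}$ is strictly convex for large $C$. Reflection and gliding accelerate a ray in the direction $\mathbf n$. So the derivative of $e^{C\phi}$ along a generalized ray increases at a definite rate, and the ray leaves that part in bounded time.

These results leave open whether non-trapping alone implies large data scattering. Lafontaine and Laurent [LL] state this conjecture for the defocusing wave equation, and they identify the sign of the bilaplacian of the multiplier as the difficulty. We show that for defocusing Schrödinger systems the answer is negative, already in Ivrii's class.

**Theorem 1.2.** *Let $d\ge2$ and let $p\ge3$ be an odd integer. There is an integer $N$ such that, for every $\varepsilon>0$, there exist:*

*(a) an almost star-shaped, hence non-trapping, obstacle $V$, diffeomorphic to a ball and $\varepsilon$-close in $C^2$ to an obstacle $V'$ satisfying (1.2);*

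*(b) a defocusing potential $G$ of degree $p+1$ on $\mathbb C^N$ with*
$$|\nabla G(Z)-\nabla G_0(Z)|\le\varepsilon|Z|^p\qquad(Z\in\mathbb C^N);$$

*(c) a real diagonal matrix $\Lambda$ and an exponentially decaying $U\in C^\infty(\overline\Omega;\mathbb R^N)$, with $0<\|U\|_{H^1}<\varepsilon$, such that $u(t)=e^{-it\Lambda}U$ solves (1.1).*

*This solution scatters in neither time direction, even in $L^2$.*

The theorem includes the cubic and quintic powers in dimensions two and three. It has a consequence for the scalar equation with any power. The linear part of the Morawetz identity for a vector field $X$ is the quadratic form
$$Q_X(f)=\int_\Omega\Big(2\,\partial_iX_j\,\partial_if\,\partial_jf-\tfrac12(\Delta\operatorname{div}X)f^2\Big)+\int_{\partial\Omega}(X\cdot\mathbf n)|\partial_{\mathbf n}f|^2,$$
defined on real Schwartz functions vanishing on $\partial\Omega$. The nonlinear part has the sign of $\operatorname{div}X$.

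**Corollary 1.3.** *Let $V$ be as in Theorem 1.2, and let $X$ be a smooth vector field on $\overline\Omega$ with polynomially bounded derivatives. If $Q_X\ge0$ and $\operatorname{div}X\ge0$, then $\operatorname{div}X\equiv0$.*

Thus $V$ has no Morawetz multiplier, even if Hardy inequalities and the boundary term may be used to absorb the bilaplacian.

**Remark 1.4.** The scalar equation, $N=1$, remains open outside general non-trapping obstacles. Our $N$ is not explicit, $G$ depends on $V$, and the second derivatives of $G-G_0$ are not small. The theorem shows that a proof in the scalar case must use more than the symmetries, the conservation laws, the sign and size of the nonlinearity, and linear estimates.

We choose the solution first and the potential afterwards. This strategy is due to Tao [T], who used it to obtain blowup for supercritical systems. The constraint on the solution is a pointwise balance of forces. To satisfy it, we cut a groove of almost constant width in the obstacle and make two stretches of the groove undulate rapidly.

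Rays cross a channel of constant width without turning back (compare [HP]). Waves, however, feel an effective potential. For low transverse modes this is the attractive potential of Exner and Šeba [EŠ]. For very high transverse modes, our undulations produce a large repulsive potential, and so they confine bouncing ball quasimodes of positive frequency. These quasimodes feed components of negative frequency, which cannot radiate. The latter in turn absorb the small leak of the quasimodes exactly.

Section 2 proves the theorem and the corollary from two propositions, which are established in Sections 3 and 4.

## 2. Construction of the standing wave (Proof of Theorem 1.2)

Put $r=|x'|$ and $z=x_d$. All sets and functions on $\mathbb R^d$ below depend only on $(r,z)$, and we identify them with their traces on the half-plane $r\ge0$. The large parameter is an integer $a$, and
$$k=a^{12},\qquad \alpha=a^{-13},\qquad\eta=\alpha^{p+1},\qquad\sigma=e^{-a}.$$
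Constants are independent of $a$ unless we say otherwise. A function is *flat* if all its derivatives vanish on $\partial\Omega$. We write $\delta(x)=\min(1,\operatorname{dist}(x,\partial\Omega))$.

### 2.1. Geometry of the obstacle

Fix a smooth body of revolution $V_0$, shaped like a yo-yo, which is diffeomorphic to a ball and contains $0$ in its interior. We require the following.

- The groove $\{2\le r\le12,\ |z|<\frac12\}$ lies in $\Omega_0=\mathbb R^d\setminus V_0$, and its two walls $z=\pm\frac12$ lie in $\partial V_0$.
- One has $r\mathbf n_r>0$ on $\partial V_0$, except on these walls and at the two poles $(0,\pm2)$.

Then $z\mathbf n_z$ is negative on the walls and positive at the poles.

We first open the groove slightly. Let $V'$ be the image of $V_0$ under $(r,z)\mapsto(r,e^{\sigma r^2}z)$. Pulled back to $V_0$, condition (1.2) for $V'$ reads
$$r\mathbf n_r+\sigma(1-2r^2)z\mathbf n_z>0 .$$
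The second term is positive wherever the first vanishes. So $V'$ satisfies (1.2) for large $a$.

Next we make the groove undulate. Fix $\beta\in C_c^\infty(-4,4)$ with $\beta=0$ on $[-1,1]$ and $\beta>0$ for $1<|s|\le3$. For $|s|\le5$ and $|y|\le1$, set
$$\gamma(s)=\big(7+s,\ a^{-5}\beta(s)\sin(a^2s)\big),\qquad\Xi(s,y)=\gamma(s)+y\,\gamma^\perp(s),$$
where $\gamma^\perp$ is the upward unit normal. The map $\Xi$ is $C^1$-close to $(s,y)\mapsto(7+s,y)$, and equal to it for $|s|\le1$ and $|s|\ge4$. In these coordinates the planar metric is $h^2ds^2+dy^2$. Here $h=|\gamma'|(1-\kappa y)$, and $\kappa$ is the curvature of $\gamma$. Thus $h$ is affine in $y$, and
$$
h=1+O(a^{-1}),\qquad h_y=O(a^{-1}),\qquad h_s=ay\beta(s)\cos(a^2s)+O(a^{-1}).\tag{2.1}
$$
Each $s$-derivative of $h$, or of $r\circ\Xi$, costs at most a factor $Ca^2$.

Let $b(s)=\frac12e^{\sigma(7+s)^2}$. We obtain $\Omega$ from $\mathbb R^d\setminus V'$ by replacing its groove with $\Xi(\{|s|\le5,\ |y|<b(s)\})$. Let $K$ be the part of the closed groove where $|s|\le3$.

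**Lemma 2.1.** *For large $a$, $V=\mathbb R^d\setminus\Omega$ is almost star-shaped. As $a\to\infty$, both $V$ and $V'$ converge to $V_0$ in $C^{2,1/3}$.*

*Proof.* Let $\phi=r^2+\sigma z^2$ outside the groove, and $\phi=(7+s)^2+\sigma y^2$ in it. This function is smooth and has no critical points in $\overline\Omega$. Only the groove needs checking. On its walls,
$$\langle d\phi,d(b-|y|)\rangle=2\sigma b\,\big(2(7+s)^2h^{-2}-1\big)>0.$$
The Hessian of $\phi$ has components
$$\phi_{;yy}=2\sigma,\qquad\phi_{;sy}=-2(7+s)h_y/h,\qquad\phi_{;ss}=O(a).$$
On the tangent vector $\partial_y-\frac{\sigma y}{7+s}\partial_s$ to a level set, it therefore equals
$$2\sigma+4\sigma yh_y/h+O(a\sigma^2)>0.$$
In the rotational directions it equals $\partial_r\phi/r>0$.

Finally, the walls converge in $C^1$. Their curvature is $O(a^{-1})$ and its derivative is $O(a)$, so the curvature is $O(a^{-1/3})$ in $C^{1/3}$. ∎

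This proves part (a) of the theorem.

### 2.2. The two families of components

For a vector valued function $w$, let $Jw$ be the matrix with the three columns $w,\partial_rw,\partial_zw$. For a matrix $J$ of rank three, put $\mathcal M(J)=J(J^TJ)^{-1}$, so that $J^T\mathcal M(J)=\mathrm{Id}$.

The first proposition provides four quasimodes of positive frequency which sustain a prescribed force. Put $(\ell_1,\dots,\ell_4)=(k,k,k+1,k+1)$.

**Proposition 2.2.** *There is a closed disc $B$, whose double $2B$ lies in $\{|r-7|<1,\ |z|<\frac12\}$, with the following property. Let $m\in\mathbb N$, and let $\mathcal F$ be a bounded set in $C^\infty$ of $\mathbb R^3$-valued functions supported in $B$. For large $a$ there is a continuous map*
$$\mathcal F\ni f\longmapsto(w,\lambda)\in C^\infty(\overline\Omega;\mathbb R^4)\times\mathbb R^4$$
*such that, with*
$$R_j^+=\Delta w_j+\lambda_jw_j-w_j^p,\qquad e=(Jw)^TR^+-\eta^2f,$$
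*the following hold.*

*(i) $w$ vanishes on $\partial\Omega$ and is supported in $K\cap\{|s|\le\frac52\}$. Moreover $\|w\|_{H^1}\le C/a$, $|w|\ge c\alpha$ on $2B$, and $\lambda_j=\pi^2\ell_j^2+O(1)$.*

*(ii) $R^+$ and $e$ are flat, $|R^+|\le\eta$, and*
$$\|e\|_{C^m(\overline\Omega)}+\|R^+\|_{C^m(\overline\Omega\setminus2B)}\le\eta^m.$$

The components of negative frequency are $\eta v_0,\dots,\eta v_I$, where $v_i\in H^1_0\cap L^\infty$ solves
$$
-\Delta v_i-\nu_iv_i+\eta^{p-1}v_i^p=S_i+q_i.\tag{2.2}
$$
The sources $S_i$ are smooth, supported in $B$ and independent of $a$, with $S_0=\dots=S_4\ge0$. We take $q_0=\dots=q_4=0$, and $\nu_i=-1$ unless $1\le i\le4$. The remaining data $(q,\nu)$ range over the closed convex set $\mathcal Q$ defined by
$$\nu_1,\dots,\nu_4\in[-3,-\tfrac32],\qquad \operatorname{supp}q\subset K,\qquad q|_{\partial\Omega}=0,\qquad\|q\|_{C^{1,1/4}(\overline\Omega)}\le1/a.$$
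We write $v'=(v_5,\dots,v_I)$ and $\Phi=v'/v_0$.

The second proposition says that the direction of $v$ determines the position in the groove.

**Proposition 2.3.** *One can choose $I$ and $S_0,\dots,S_I$ so that, for large $a$, (2.2) has a unique solution for each $(q,\nu)\in\mathcal Q$. It depends continuously on $(q,\nu)$ and satisfies the following.*

*(i) $\|v\|_{C^{2,1/3}(\overline\Omega)}\le C$ and $|v|\le Ce^{-|x|}$. The components $v_0,\dots,v_4$ are positive in $\Omega$, and at least $c\delta$ on each fixed bounded set.*

*(ii) On $K$, the smallest singular value of $Jv'$ is at least $c\delta^3$.*

*(iii) For $x\in K$ and $\tilde x\in\overline\Omega$, with distances taken in the $(r,z)$ half-plane,*
$$|\Phi(x)-\Phi(\tilde x)|+\Big|\frac{v_1}{v_0}(x)-\frac{v_1}{v_0}(\tilde x)\Big|\ge c\,\delta(x)\min(1,|x-\tilde x|).$$

### 2.3. The balance of forces

Put $N=I+5$ and
$$U=(\eta v,w),\qquad\Lambda=\operatorname{diag}(\nu_0,\dots,\nu_I,\lambda_1,\dots,\lambda_4).$$
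The error made by $U$ in the uncoupled system is
$$R=\Delta U+\Lambda U-\nabla G_0(U)=\big(-\eta(S+q),\,R^+\big).$$
Let $n_j=\lfloor\pi^2\ell_j^2\rfloor$.

**Lemma 2.4.** *For large $a$ one can choose $f$, $q$ and $\nu$ so that $U$ is smooth on $\overline\Omega$, $R$ is flat and supported in $K\cap\{|s|\le\frac52\}$, and*
$$
(JU)^TR=0,\qquad |R|\le Ca^{-1}|U|^p,\qquad\lambda_j=-1-n_j(\nu_j+1)\quad(1\le j\le4).\tag{2.3}
$$

*Proof.* Let $\Theta$ be a standard mollifier of radius $\vartheta$, where $\vartheta$ is small and independent of $a$. Given $(q,\nu)\in\mathcal Q$, let $v$ and $v^*$ solve (2.2) with data $(q,\nu)$ and $(0,\nu)$ respectively. Near $B$ define
$$v^\sharp=v^*+\Theta(v-v^*),\qquad f=(Jv^\sharp)^TS.$$
By interior regularity, $f$ stays in a bounded set $\mathcal F\subset C^\infty$ which depends on $\vartheta$ but not on $a$. Apply Proposition 2.2 with $m=p+12$, and set
$$
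\hat q=\mathcal M(Jv')\Big[\eta^{-2}e+\big(J(v^\sharp-v)\big)^TS\Big],\qquad\hat\nu_j=-1-\frac{\lambda_j+1}{n_j}.\tag{2.4}
$$
We show that $(\hat q,\hat\nu)\in\mathcal Q$. First, $\hat\nu_j\to-2$ as $a\to\infty$.

Since $e$ is flat, Taylor's formula gives $|\nabla^ie|\le C\eta^m\delta^{m-i}$ for $i\le m$. By Proposition 2.3, $|\mathcal M(Jv')|\le C\delta^{-3}$. Also, the $C^{1,1/3}$ norm of $\mathcal M(Jv')$ on the part of $K$ within $\delta(x)/2$ of $x$ is at most $C\delta(x)^{-9}$. So the first term of $\hat q$ is $O(\eta^{m-2})$ in $C^{1,1/3}(\overline\Omega)$, and pointwise it is $O(\eta^{m-2}\delta^{m-3})$.

The second term is supported in $B$. The difference $v-v^*$ solves a linear equation with positive potential and right side $q$. The maximum principle and interior Schauder estimates give $\|v-v^*\|_{C^3(2B)}\le C/a$. Since $v^\sharp-v=(\Theta-1)(v-v^*)$, the second term is at most $C\vartheta^{2/3}/a$ in $C^{1,1/3}$, with $C$ independent of $\vartheta$.

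Fix $\vartheta$ small and then take $a$ large, so that $\|\hat q\|_{C^{1,1/4}}\le1/a$. The map $(q,\nu)\mapsto(\hat q,\hat\nu)$ is continuous for the uniform norm of $\hat q$, and $\hat q$ is bounded in $C^{1,1/3}$. It is therefore a continuous compact map of $\mathcal Q$ into itself, and Schauder's theorem gives a fixed point.

At the fixed point, (2.4) yields the last identity in (2.3), as well as
$$(JU)^TR=\eta^2(Jv^\sharp)^TS+e-\eta^2(Jv)^TS-\eta^2(Jv')^Tq=0.$$
If $v\in C^{i,1/3}(\overline\Omega)$, then (2.4) and the flatness of $e$ give $q\in C^{i-1,1/3}(\overline\Omega)$. Hence $v\in C^{i+1,1/3}(\overline\Omega)$. By induction $v$ is smooth, and then $q$ is flat.

It remains to bound $R$. On $2B$ we have $|R|\le C\eta=C\alpha^{p+1}$ and $|U|\ge c\alpha$. On $K\setminus2B$ we have $|R|\le C\eta^{m-1}\delta^{m-3}$ and $|U|\ge c\eta\delta$. This proves (2.3). ∎

### 2.4. Construction of the potential

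Fix a large $a$. In this subsection $c$, $C$ and $C_i$ may depend on $a$.

Let $\theta\in\mathbb T^5$ act on $\mathbb C^N$ by the diagonal unitary map $g_\theta$ which multiplies

- the coordinates of $v_0$ and $v'$ by $e^{i\theta_0}$;
- the coordinate of $v_j$ by $e^{i\theta_j}$, for $1\le j\le4$;
- the coordinate of $w_j$ by $e^{i((n_j+1)\theta_0-n_j\theta_j)}$, for $1\le j\le4$.

This group contains the gauge transformations. By (2.3) it also contains $e^{-it\Lambda}$, obtained for $\theta_0=t$ and $\theta_j=-\nu_jt$.

For $\xi=(\theta,x)\in\mathbb T^5\times\overline\Omega$, set
$$\iota(\xi)=g_\theta\frac{U(x)}{|U(x)|},\qquad\mathbf R(\xi)=g_\theta\frac{R(x)}{|U(x)|^p}.$$
Both are smooth up to the boundary, because $\partial_{\mathbf n}v_0>0$, and $\mathbf R$ is flat. Moreover, $\mathbf R(\xi)$ is orthogonal to $\iota(\xi)$ and to the range of $d\iota(\xi)$. For the $x$-derivatives this follows from (2.3). For the $\theta$-derivatives it holds because $U$ and $R$ are real.

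Near the compact set $\iota(\mathbb T^5\times K)$, the coordinates $Z_0,\dots,Z_4$ do not vanish. Their arguments, the quotients $Z_i/Z_0$ for $5\le i\le I$, and $|Z_1|/|Z_0|$ are Lipschitz there. These functions recover $\theta$, $\Phi(x)$ and $(v_1/v_0)(x)$ from $\iota(\xi)$. So Proposition 2.3(iii) gives
$$
|\iota(\xi)-\iota(\tilde\xi)|\ge c\,\delta(x)\,\mathrm d(\xi,\tilde\xi)\qquad(x\in K,\ \tilde x\in\overline\Omega),\tag{2.5}
$$
where $\mathrm d$ is the distance truncated at $1$. In particular the smallest singular value of $d\iota$ is at least $c\delta$.

Replace $\delta$ on $K$ by a comparable smooth function. For small $\rho>0$, let $\mathcal U$ be the set of points $Z=\iota(\xi)+Y$ such that $x$ is interior to $K$, $Y$ is orthogonal to the range of $d\iota(\xi)$, and $|Y|<\rho\,\delta(x)^2$. Taylor's formula gives
$$|\langle Y,\iota(\tilde\xi)-\iota(\xi)\rangle|\le C|Y|\,\mathrm d(\xi,\tilde\xi)^2.$$
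Together with (2.5), this implies
$$|Z-\iota(\tilde\xi)|^2-|Y|^2\ge(c^2-2C\rho)\,\delta(x)^2\,\mathrm d(\xi,\tilde\xi)^2$$
for all $\tilde\xi\in\mathbb T^5\times\overline\Omega$. Thus, for small $\rho$, the point $\xi$ is the unique minimizer of $|Z-\iota(\cdot)|^2$, and it is nondegenerate. By the implicit function theorem, $\mathcal U$ is open and $\xi$, $Y$ are smooth functions of $Z$. Their derivatives of order $i$ are at most $C_i\delta^{-C_i}$, uniformly in $\rho$.

Fix $\omega\in C_c^\infty(-1,1)$ equal to $1$ near $0$. Define
$$H_1(Z)=\omega\Big(\frac{|Y|}{\rho\,\delta(x)^2}\Big)\,\langle\mathbf R(\xi),Y\rangle\quad\text{on }\mathcal U,\qquad H_1=0\quad\text{elsewhere}.$$
This function is invariant under $g_\theta$. It is smooth away from the closed set $\mathcal E=\iota(\mathbb T^5\times(K\cap\partial\Omega))$. On $\mathcal U$, (2.5) gives $\operatorname{dist}(Z,\mathcal E)\ge c\,\delta(x)^2$. Since $\mathbf R$ is flat, every derivative of $H_1$ vanishes to infinite order at $\mathcal E$. Hence $H_1$ is smooth on $\mathbb C^N$.

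By orthogonality, $\langle\mathbf R,dY\rangle=\langle\mathbf R,dZ\rangle$, and $|Y|$ is $1$-Lipschitz. The terms of $\nabla H_1$ in which $\mathbf R$ or $\delta$ is differentiated are $O(\rho)$, by flatness. Therefore
$$|H_1|\le C\rho,\qquad|\nabla H_1|\le C_*\sup|\mathbf R|+C\rho,$$
where $C_*$ depends only on $\omega$.

At every point $\iota(\xi)$ we have $H_1=0$ and $\nabla H_1=\mathbf R(\xi)$. This includes the case where $x$ is not interior to $K$. In that case $\iota(\xi)\notin\mathcal U$, by uniqueness of the minimizer, and both sides vanish.

Now set
$$G(Z)=G_0(Z)+|Z|^{p+1}H_1(Z/|Z|).$$
This function is homogeneous, invariant under $g_\theta$, and smooth away from $0$. By (2.3), $\sup|\mathbf R|=O(1/a)$, with a constant independent of $a$. Choosing $a$ large and then $\rho$ small, we obtain $G>0$ away from $0$ and the bound in (b).

Since $R\cdot U=0$, we have
$$\nabla G(U)=\nabla G_0(U)+R=\Delta U+\Lambda U.$$
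By invariance, $e^{-it\Lambda}U$ solves (1.1). The function $U$ is nonzero, decays exponentially, and satisfies $\|U\|_{H^1}\le C/a$ uniformly in $a$. This proves (c).

Finally, linear solutions tend weakly to zero, since the Dirichlet Laplacian on $\Omega$ has absolutely continuous spectrum. The orbit of $u$ is precompact in $L^2$ and has constant nonzero norm. So $u$ does not scatter. ∎

### 2.5. Proof of Corollary 1.3

By elliptic regularity, the derivatives of $U$ also decay exponentially. Multiply $\Delta U+\Lambda U=\nabla G(U)$ by $2X\cdot\nabla U+(\operatorname{div}X)U$ and integrate. The terms containing $\Lambda$ cancel, and $U\cdot\nabla G(U)=(p+1)G(U)$. We obtain
$$\sum_jQ_X(U_j)+(p-1)\int_\Omega G(U)\operatorname{div}X=0.$$
Since $v_0>0$, we have $G(U)>0$ throughout $\Omega$, and the corollary follows. ∎

**Remark 2.5.** With $X=(x',\sigma x_d)$, the same identity shows that no defocusing system has a standing wave as in (c) outside $V'$. The $C^2$-small undulation is therefore essential.

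## 3. The components of positive frequency (Proof of Proposition 2.2)

We first work in the channel $\Xi([-3,3]\times[-\frac12,\frac12])$, which has constant width. Let $\mu=hr^{d-2}$ and $c_d=(d-2)(d-4)/4$. A direct computation gives
$$-\Delta(\mu^{-1/2}\psi)=\mu^{-1/2}(-\partial_y^2+A)\psi,$$
where
$$A\psi=-h^{-1/2}\partial_s\big(h^{-1}\partial_s(h^{-1/2}\psi)\big)+W\psi,\qquad W=\frac{c_d}{r^2}-\frac{h_y^2}{4h^2}=O(1).$$

We say that a family of smooth functions of $(s,y)$, indexed by $a$, belongs to $\mathcal S^b$ if:

- $|\partial_s^i\partial_y^j\psi|\le C_{ij}\,a^{b+2i+12j}$ for all $i,j$;
- for every $\tau>0$, all derivatives of $\psi$ are $O(a^{-\infty})$ on $|s|\ge1+\tau$.

By (2.1), $A$ maps $\mathcal S^b$ to $\mathcal S^{b+4}$.

### 3.1. The effective potential

For $\ell\in\{k,k+1\}$, let $e_\ell(y)=\sqrt2\sin(\ell\pi(y+\frac12))$. Define a Sturm–Liouville operator on $(-3,3)$, with Dirichlet conditions, by
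$$A_\ell\chi=\int e_\ell\,A(\chi e_\ell)\,dy.$$
On $[-1,1]$ it equals $A_\infty=-\partial_s^2+c_d(7+s)^{-2}$. Let $\chi_1^\infty,\chi_2^\infty$ be the first two normalized Dirichlet eigenfunctions of $A_\infty$ on $(-1,1)$.

**Lemma 3.1.** *Let $E_{\ell,i}$ and $\chi_{\ell,i}$, $i=1,2$, be the first two eigenvalues and normalized eigenfunctions of $A_\ell$. Then $E_{\ell,i}=O(1)$ and $\chi_{\ell,i}\in\mathcal S^0$. With suitable signs, $\chi_{\ell,i}\to\chi_i^\infty$ in $C^\infty[-1,1]$.*

*Moreover, for $g=g(s)\in\mathcal S^b$, the solution of*
$$(A_\ell-E_{\ell,i})\chi-E\chi_{\ell,i}=g,\qquad\chi\perp\chi_{\ell,i},$$
*satisfies $\chi\in\mathcal S^b$ and $E=O(a^b)$.*

*Proof.* The quadratic form of $A_\ell$ is
$$\iint\Big(h^{-2}\Big|\chi'-\frac{h_s}{2h}\chi\Big|^2+W\chi^2\Big)e_\ell^2\,dy\,ds.$$
By (2.1), $h_s/h=ay\beta\cos(a^2s)+O(1)$. Also $\int ye_\ell^2\,dy=0$ and $\int y^2e_\ell^2\,dy\ge c$. Hence the form is at least
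$$c\int\big(\chi'^2+a^2\beta^2\cos^2(a^2s)\,\chi^2\big)-C\int\chi^2.$$
An integration by parts gives
$$\Big|\int a^2\beta^2\cos(2a^2s)\,\chi^2\Big|\le C\|\chi\|_{H^1}\|\chi\|_{L^2}.$$
Therefore
$$
\langle A_\ell\chi,\chi\rangle\ge c\int(\chi'^2+a^2\beta^2\chi^2)-C\int\chi^2.\tag{3.1}
$$

By min-max, the first three eigenvalues of $A_\ell$ are at most those of $A_\infty$ on $(-1,1)$. By (3.1), the corresponding eigenfunctions are bounded in $H^1$, and their uniform limits vanish outside $(-1,1)$. These limits are orthonormal Dirichlet eigenfunctions of $A_\infty$. So the first three eigenvalues converge to those of $A_\infty$, and the gaps between them are bounded below. The differential equation gives convergence in $C^\infty[-1,1]$.

The gaps and (3.1) give $|E|+\|\chi\|_{H^1}\le Ca^b$, and hence a uniform bound for $\chi$. In the variable $a^2s$, the operator $a^{-4}A_\ell$ is uniformly elliptic, with coefficients bounded in $C^\infty$. The derivative bounds for $\chi$ and $\chi_{\ell,i}$ follow.

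It remains to prove decay. Let $\omega$ be a cutoff supported in $|s|\ge1+\tau$, where $\beta$ is bounded below. Multiplying the eigenvalue equation by $\omega^2\chi_{\ell,i}$ and using (3.1), we get
$$a^2\|\omega\chi_{\ell,i}\|_{L^2}^2\le C\|\chi_{\ell,i}\|^2_{L^2(\operatorname{supp}\omega)}.$$
Iterating with nested cutoffs gives $O(a^{-\infty})$ in $L^2$, and then for all derivatives by interpolation. The same argument applies to $\chi$, with an additional term $O(a^{-\infty})$ on the right. ∎

Fix $(\ell,i)$, and put
$$\psi^0=\chi_{\ell,i}\,e_\ell,\qquad P=-\partial_y^2-\pi^2\ell^2+A-E_{\ell,i}.$$

**Lemma 3.2.** *There is $\psi^1\in\psi^0+\mathcal S^{-8}$ with $P\psi^1\in\mathcal S^{-4}$. For each $F\in\mathcal S^b$ there are $\psi\in\mathcal S^b$ and $E=O(a^b)$, depending linearly and continuously on $F$, with*
$$P\psi-E\psi^0-F\in\mathcal S^{b-4}.$$
*Both $\psi^1$ and $\psi$ vanish at $y=\pm\frac12$.*

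*Proof.* If $\int Fe_\ell\,dy=0$ for all $s$, set
$$TF(s,y)=-\frac1{\ell\pi}\int_{-1/2}^y\sin\big(\ell\pi(y-y')\big)F(s,y')\,dy'.$$
Then $(-\partial_y^2-\pi^2\ell^2)TF=F$, and $TF$ vanishes at $y=\pm\frac12$. Moreover $T$ maps $\mathcal S^b$ to $\mathcal S^{b-12}$.

Since $P\psi^0\in\mathcal S^4$ is orthogonal to $e_\ell$, we may take $\psi^1=\psi^0-TP\psi^0$.

For general $F$, apply Lemma 3.1 to $g=\int Fe_\ell\,dy$. The function
$$F_1=F-P(\chi e_\ell)+E\psi^0\in\mathcal S^{b+4}$$
is orthogonal to $e_\ell$. With $\psi=\chi e_\ell+TF_1$, the error is $(A-E_{\ell,i})TF_1\in\mathcal S^{b-4}$. ∎

### 3.2. Nonlinear quasimodes

From now on $\psi^0$, $\psi^1$ and $P$ have four components, corresponding to
$$(\ell,i)=(k,1),\ (k,2),\ (k+1,1),\ (k+1,2).$$
On $|s|\le1$ we have $\psi^0=\mathbf e\otimes\boldsymbol\chi+o(1)$, where $\mathbf e=(e_k,e_{k+1})$ and $\boldsymbol\chi=(\chi_1^\infty,\chi_2^\infty)$.

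Let $s_0$ be the zero of $\chi_2^\infty$ in $(-1,1)$. The vectors $\boldsymbol\chi$ and $\boldsymbol\chi'$ are independent at $s_0$. Also
$$\det(\mathbf e,k^{-1}\mathbf e')=-2\pi\cos(\pi y)+O(k^{-1}).$$
We take for $B$ a small disc centred at $(r,z)=(7+s_0,0)$. Then, for every $\psi\in\psi^0+\mathcal S^{-4}$, the three vectors
$$\psi,\qquad\partial_s\psi,\qquad k^{-1}\partial_y\psi$$
have Gram determinant bounded below near $2B$. There they also satisfy the bounds of $\mathcal S^0$. Consequently
$$\mathcal N(\psi)=\alpha^{p-1}\mu^{-\frac{p-1}2}(\psi_j^p)_j+\alpha^{2p}\mu^{1/2}\,\mathcal M\big(J(\mu^{-1/2}\psi)\big)f$$
belongs to $\mathcal S^{-4}$. A change of $\psi$ in $\mathcal S^b$, with $b\le-4$, changes $\mathcal N(\psi)$ in $\mathcal S^{b-4}$. Indeed, $\partial_s$ costs only $a^2$, whereas $\alpha^2=a^{-26}$.

We now solve approximately
$$
P_j\psi_j-E_j\psi_j+\mathcal N_j(\psi)=0,\qquad1\le j\le4.\tag{3.2}
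$$
Start from $\psi=\psi^1$ and $E=0$, for which the error lies in $\mathcal S^{-4}$. Suppose that $\psi-\psi^0\in\mathcal S^{-4}$, that $E=O(a^{-4})$, and that the error lies in $\mathcal S^b$ with $b\le-4$. Apply Lemma 3.2 to minus the error, and add the resulting corrections to $\psi$ and $E$. The new error lies in $\mathcal S^{b-4}$. After $n$ steps it therefore lies in $\mathcal S^{-4n}$. Each step is continuous in $f$, and all bounds are uniform on $\mathcal F$.

Set
$$w=\alpha\mu^{-1/2}\psi,\qquad\lambda_j=\pi^2\ell^2+E_{\ell,i}+E_j.$$
Then (3.2) says that $R^+=\eta^2\mathcal M(Jw)f$, up to an error in $\mathcal S^{-4n}$. This main term is $O(\alpha^{2p+1})$, and multiplying it by $(Jw)^T$ gives $\eta^2f$. The bounds in (i) follow from the form of $\psi^0$.

### 3.3. Passage to the groove and correction at the boundary

Multiply $w$ by a cutoff in $s$ which equals $1$ for $|s|\le2$ and is supported in $|s|\le\frac52$. Then transfer $w$ to the groove of $\Omega$ by the substitution $y\mapsto e^{\sigma(7+s)^2}y$. Both operations produce errors that are $O(a^{-\infty})$ with all their derivatives.

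It remains to make $R^+$ flat. Near a wall let $t=b(s)-|y|$, and add to $w$ a formal series $\sum_{j\ge2}c_j(s)t^j$. The wall is noncharacteristic. So the requirement that $R^+$ vanish to infinite order determines the $c_j$ recursively.

Each $c_j$ is a differential polynomial, without constant term, in the Taylor coefficients of the previous residual. Its coefficients are bounded by a power of $a$ that does not depend on $n$. Taking $n$ large, we can therefore make $c_2,\dots,c_{m+3}$ smaller in $C^{m+2}$ than any prescribed negative power of $a$.

Following Borel, we realize the series as
$$\sum_jc_j(s)\,t^j\,\omega(t/t_j),$$
with $\omega$ a cutoff equal to $1$ near $0$. For $j\le m+3$ take $t_j=1/10$. For larger $j$ take $t_j$ so small that the $j$-th term has $C^{j-1}$ norm at most $2^{-j}e^{-a}$.

For fixed $a$, each $c_j$ is bounded in $C^\infty$ as $f$ ranges over $\mathcal F$. So the $t_j$ can be chosen independently of $f$, and the sum depends continuously on $f$. The correction vanishes on $\partial\Omega$ and is supported in $|s|\le\frac52$.

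Now $R^+$ is flat, and hence so is $e$. For $n$ large enough, all the errors satisfy (ii). ∎

## 4. The components of negative frequency (Proof of Proposition 2.3)

### 4.1. Uniform bounds

Each equation in (2.2) is the Euler–Lagrange equation of a strictly convex functional. Since $\eta^{p-1}v_i^{p-1}\ge0$, the maximum principle gives
$$|v_i|\le(-\Delta_{\mathbb R^d}+|\nu_i|)^{-1}|S_i+q_i|.$$
This yields existence, uniqueness and exponential decay. By Lemma 2.1 and Schauder estimates, $v$ is bounded in $C^{2,1/3}(\overline\Omega)$ and depends continuously on $(q,\nu)$.

Identify $\overline\Omega$ with $\overline\Omega_0$ by diffeomorphisms that tend to the identity in $C^{2,1/3}$. Consider any sequence $a\to\infty$, with data in $\mathcal Q$ and $\nu$ convergent. By compactness and uniqueness, $v$ converges in $C^2$ on bounded sets to the solution of the linear problem in $\Omega_0$ with $q=0$.

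Fix a nonzero $S_0\ge0$. The strong maximum principle and Hopf's lemma then give (i).

For large $|x|$, comparison with exponentials gives
$$v_0\ge ce^{-1.1|x|},\qquad v_1\le Ce^{-1.2|x|}.$$
On the other hand, $v_1/v_0\ge c$ on $K$. So there is $R_1$ such that (iii) holds whenever $|\tilde x|\ge R_1$. This radius does not depend on $S_5,\dots,S_I$, which we now choose.

### 4.2. Choice of the sources

Let $\mathcal G=(1-\Delta)^{-1}$ in $\Omega_0$, with Dirichlet conditions, and let $K_0=\{|r-7|\le4,\ |z|\le\frac12\}$. For $S$ smooth and supported in $B$, the quotient $\Phi_S=\mathcal GS/\mathcal GS_0$ is smooth on $\overline\Omega_0$. On the walls the equation gives $\partial_z^2\mathcal GS=0$, and therefore $\partial_z\Phi_S=0$. Thus
$$\mathcal D\Phi_S=\big(\Phi_S,\ \partial_r\Phi_S,\ (\tfrac14-z^2)^{-1}\partial_z\Phi_S\big)$$
is smooth on $K_0$.

**Lemma 4.1.** *For each $x\in K_0$, the vectors $\mathcal D\Phi_S(x)$ span $\mathbb R^3$. If $\tilde x\in\overline\Omega_0$ and $\tilde x\ne x$, then $\Phi_S(x)\ne\Phi_S(\tilde x)$ for some $S$.*

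*Proof.* We use the duality argument from Runge approximation. If either statement fails, there is a linear functional $L$, depending on finitely many derivatives at $x$ and $\tilde x$, such that $L(\mathcal GS)=0$ for all $S$ supported in $B$.

For $S$ supported away from these two points, elliptic regularity gives
$$L(\mathcal GS)=\int FS,\qquad F\in L^2_{\rm loc}(\overline\Omega_0\setminus\{x,\tilde x\}).$$
Testing with $S=(1-\Delta)\varphi$ shows that $(1-\Delta)F=0$ there. So $F$ is analytic in the interior. It vanishes on an open set, and removing $x$ and $\tilde x$ does not disconnect the domain. Hence $F=0$.

Let $u$ solve $(1-\Delta)u=0$ near $x$, with the Dirichlet condition if $x$ is on a wall. Let $\omega$ be a cutoff equal to $1$ near $x$ and $0$ near $\tilde x$. Taking $S=(1-\Delta)(\omega u)$ gives $L(\omega u)=0$. It therefore suffices to show that $\mathcal D(u/\mathcal GS_0)(x)$ takes all values in $\mathbb R^3$ as $u$ varies.

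At an interior point, separation of variables gives solutions with an arbitrary $1$-jet.

At a wall, let $t$ be the distance to the wall, and take $u=\varphi(r)\sin(\tau t)/\tau$. Here $\varphi$ solves a second order ordinary differential equation, so $\tau>0$, $\varphi$ and $\varphi'$ are arbitrary at the given point. At $t=0$,
$$\big(u/t,\ \partial_r(u/t),\ \partial_t^2(u/t)\big)=\big(\varphi,\ \varphi',\ -\tau^2\varphi/3\big),$$
and these vectors span $\mathbb R^3$. Division by the positive function $\mathcal GS_0/t$ acts on them by an invertible triangular matrix. ∎

By compactness, finitely many sources give a map $\Phi^0=(\Phi_{S_i})_i$ such that $\mathcal D\Phi^0$ has rank three everywhere on $K_0$. Then $\Phi^0$ is an immersion in the variables $(r,z)$ away from the walls, and in the variables $(r,t^2)$ near them. In particular it separates nearby points.

Adding finitely many sources, we may also assume that $\Phi^0(x)\ne\Phi^0(\tilde x)$ whenever $x\in K_0$, $|\tilde x|\le R_1+1$ and $x\ne\tilde x$. This fixes $I$ and $S_5,\dots,S_I$.

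### 4.3. Passage to the limit

We need $\Phi\to\Phi^0$ in $C^2$ up to the boundary. This is one derivative more than Schauder estimates provide, so we use the following case of a theorem of De Silva and Savin [DS, Theorem 3.1].

> Let $0<\tau<1$ and $\mathcal L=\Delta+c(x)$, with $c\in C^{0,\tau}$. Suppose that $u>0$ and $v$ vanish on a $C^{2,\tau}$ piece of the boundary, with $\mathcal Lu=0$ and $\mathcal Lv=F\in C^{1,\tau}$. Then $v/u$ is $C^{2,\tau}$ up to any smaller piece. Its norm is controlled by the norms of the boundary, $c$ and $F$, by $\|v\|_\infty$, and by a lower bound for $u$ at an interior point.

Take $\tau=\frac14$ and $\mathcal L=\Delta-1-\eta^{p-1}v_0^{p-1}$. Near $\partial\Omega$ we have $\mathcal Lv_0=0$, and for $i\ge5$,
$$\mathcal Lv_i=-q_i+\eta^{p-1}(v_i^{p-1}-v_0^{p-1})v_i.$$
The right side is bounded in $C^{1,1/4}$. Hence $\Phi$ is bounded in $C^{2,1/4}$ on bounded sets. It converges to $\Phi^0$ in $C^2$ there, uniformly over $\mathcal Q$.

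Near the boundary we also have
$$v_0\Delta\Phi+2\nabla v_0\cdot\nabla\Phi=\mathcal Lv'.$$
Since $\mathcal Lv'$ vanishes on $\partial\Omega$, it follows that $\partial_{\mathbf n}\Phi=0$ there.

Let $(\varsigma,t)$ be boundary normal coordinates near a wall of $\Omega$. Then $t^{-1}\partial_t\Phi$ is an average of second derivatives of $\Phi$ along a normal segment. So $\Phi$, $\partial_\varsigma\Phi$ and $t^{-1}\partial_t\Phi$ converge uniformly to the corresponding quantities for $\Phi^0$. The rank condition on $\mathcal D\Phi^0$ now shows that the smallest singular value of $J\Phi$ on $K$ is at least $c\delta$. Since
$$Jv'=J\Phi\begin{pmatrix}v_0&\nabla v_0\\0&v_0\,\mathrm{Id}\end{pmatrix},$$
and the last matrix has inverse $O(\delta^{-2})$, we obtain (ii).

Finally we prove (iii). As a function of $(\varsigma,t^2)$, the map $\Phi$ converges in $C^1$ to an immersion. For nearby points close to a wall this gives
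$$|\Phi(x)-\Phi(\tilde x)|\ge c\big(|\varsigma-\tilde\varsigma|+|t^2-\tilde t^{\,2}|\big)\ge c\,\delta(x)|x-\tilde x|.$$
Nearby points away from the walls are handled by $C^1$ convergence in the variables $(r,z)$. Pairs at a distance bounded below, with $|\tilde x|\le R_1$, are handled by uniform convergence and the separation property of $\Phi^0$. The case $|\tilde x|\ge R_1$ was treated in Section 4.1. This ends the proof of Proposition 2.3. ∎

## References

[AS] F. Abou Shakra, *On 2D NLS on non-trapping exterior domains*, arXiv:1304.7628.

[BSS] M. Blair, H. Smith, C. Sogge, *Strichartz estimates and the nonlinear Schrödinger equation on manifolds with boundary*, Math. Ann. 354 (2012).

[BGT] N. Burq, P. Gérard, N. Tzvetkov, *On nonlinear Schrödinger equations in exterior domains*, Ann. Inst. H. Poincaré Anal. Non Linéaire 21 (2004).

[DS] D. De Silva, O. Savin, *A note on higher regularity boundary Harnack inequality*, Discrete Contin. Dyn. Syst. 35 (2015); arXiv:1403.2588.

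[EŠ] P. Exner, P. Šeba, *Bound states in curved quantum waveguides*, J. Math. Phys. 30 (1989).

[HP] M. Horvat, T. Prosen, *Uni-directional transport properties of a serpent billiard*, J. Phys. A 37 (2004).

[IP] O. Ivanovici, F. Planchon, *On the energy critical Schrödinger equation in 3D non-trapping domains*, Ann. Inst. H. Poincaré Anal. Non Linéaire 27 (2010).

[Iv] V. Ivrii, *Exponential decay of the solution of the wave equation outside an almost star-shaped region*, Soviet Math. Dokl. 10 (1969).

[KVZ] R. Killip, M. Visan, X. Zhang, *Quintic NLS in the exterior of a strictly convex obstacle*, Amer. J. Math. 138 (2016).

[LL] D. Lafontaine, C. Laurent, *On scattering and profile decomposition for critical nonlinear waves outside weakly trapping obstacles*, arXiv:2604.15947.

[MRS] C. Morawetz, J. Ralston, W. Strauss, *Decay of solutions of the wave equation outside nontrapping obstacles*, Comm. Pure Appl. Math. 30 (1977).

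[PV1] F. Planchon, L. Vega, *Bilinear virial identities and applications*, Ann. Sci. Éc. Norm. Supér. 42 (2009).

[PV2] F. Planchon, L. Vega, *Scattering for solutions of NLS in the exterior of a 2D star-shaped obstacle*, Math. Res. Lett. 19 (2012).

[T] T. Tao, *Finite time blowup for a supercritical defocusing nonlinear Schrödinger system*, Anal. PDE 11 (2018); arXiv:1612.00526.
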